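# Generalized Kasami Sequences: A Short Proof of the Correlation Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

A short proof is given for the correlation distribution of the generalized large Kasami families $\mathcal F^k$ of Zeng, Liu and Hu. It covers every even $n\ge4$ and every $k$ with $\gcd(k,n)=2$ for odd $n/2$ or $\gcd(k,n)=1$ for even $n/2$. The main observation is that, after scaling, each singular quadratic form attached to $\mathcal F^k$ is a norm form composed with one fixed two-to-one linear map. This gives the ranks, the signs and the numbers of the singular forms at once. The correlation distribution then follows by inclusion–exclusion.

## Index Terms

Kasami sequence, correlation distribution, quadratic form, norm form, Fourier transform

## I. INTRODUCTION

In a spread spectrum system, the interference between users is governed by the correlation of their sequences. It is therefore useful to know which correlation values occur in a family, and how often [1].

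The large set of Kasami sequences [1], [2] has period $2^n-1$ with $n=2m$. Zeng, Liu and Hu [3] extended it to families $\mathcal F^k$ built from

$$tr_1^n(x),\quad tr_1^n(x^{2^k+1})\quad\text{and}\quad tr_1^m(x^{2^m+1}),$$

where

$$\gcd(k,n)=2\ \text{ for odd } m,\qquad \gcd(k,n)=1\ \text{ for even } m. \tag{1}$$

Their main result [3, Theorems 23 and 25] is the correlation distribution of $\mathcal F^k$. The proof bounds the number of roots of $\varepsilon x^{2^l+1}+vx+\theta$, finds the rank distribution from the MacWilliams identity, and finds the signs from power sums of degrees one to three. The correlations between the different parts of the family are then counted separately.

Wider ranges of $k$ were treated in [4] and by Luo, Tang and Wang [5]. The proof in [5] uses Bluher's root counts [6] and three power moments. For odd $m$, Helleseth, Kholosha and Ness [7] evaluated the relevant sums without a linear term by means of Dobbertin's polynomials. C. Liu [8] found the weight distribution of a class of codes containing the one behind $\mathcal F^k$, by counting solutions of bilinear systems and applying Gaussian binomial inversion.

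This paper proves the two theorems of [3] without root counts for trinomials, dual codes, or higher moments over the family of forms. The proof rests on the identity

$$(x+x^{2^{m+k}})^{2^m+1}=x^{2^m+1}+(x^{2^m+1})^{2^k}+x^{2^k+1}+(x^{2^k+1})^{2^m},\qquad x\in F_{2^n},$$

and on the fact that, up to scaling, it accounts for all the singular forms. Only basic properties of the trace and of additive characters are assumed.

Several ingredients have precedents. Scaling a vector to $1$ and then substituting $x+x^{2^l}$ is the elimination step for the bilinear systems in [8]. Passing to a quotient by an additive polynomial is familiar from the work of van der Geer and van der Vlugt [9]. The trace computation in Lemma 2 has a counterpart in [7, Lemmas 6 and 9], and the congruence argument for (9) is taken from [3, Proposition 5]. Reducing correlations to weights in a cyclic code is standard [1], and Schmidt [10] gives a general framework for correlation distributions of Delsarte–Goethals sequences.

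Section II fixes notation and recalls the spectrum of a quadratic form. Section III factors the singular forms, and Section IV deduces the Fourier transform distributions. Section V proves the correlation theorems. Section VI concludes.

## II. PRELIMINARIES

Throughout, $n=2m\ge4$ and $k$ is a positive integer satisfying (1). The following notation is used:

- $q=2^m$ and $N=q^2-1$;
- $\mathbf E=F_{q^2}$ and $\mathbf F=F_q$, with multiplicative groups $\mathbf E^*$ and $\mathbf F^*$;
- $tr_1^n$ and $tr_1^m$: the traces from $\mathbf E$ and $\mathbf F$ to $F_2$;
- $\alpha$: a primitive element of $\mathbf E$, and $\beta=\alpha^{q+1}$;
- $\bar x=x^q$ and $\sigma(x)=x^{2^{m+k}}$ for $x\in\mathbf E$.

Condition (1) says that $\gcd(k,m)=1$ and $m+k$ is odd, so $\gcd(m+k,n)=1$. Hence $\sigma$ generates the Galois group of $\mathbf E$ over $F_2$, and its restriction generates that of $\mathbf F$. In particular,

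$$\bar x=\sigma^m(x),\qquad x^{2^k}=\sigma(\bar x),\qquad tr_1^n=\sum_{i=0}^{n-1}\sigma^i,\qquad tr_1^m=\sum_{i=0}^{m-1}\sigma^i\ \text{ on }\mathbf F.$$

A function $f:\mathbf E\to F_2$ is a *quadratic form* if its *polar form* $f(x+z)+f(x)+f(z)$ is bilinear. The *radical* $\mathrm{Rad}(f)$ consists of the $z$ for which the polar form vanishes for all $x$. The restriction of $f$ to its radical is additive. The *Fourier transform* of $f$ is

$$f^w(a)=\sum_{x\in\mathbf E}(-1)^{f(x)+tr_1^n(ax)},\qquad a\in\mathbf E.$$

The next result is classical, and its proof is included for completeness.

*Theorem 1 ([1]):* For a quadratic form $f$ on $\mathbf E$, one has $|\mathrm{Rad}(f)|=4^j$ for some $j\ge0$. The transform $f^w$ takes the value $\pm2^jq$ exactly $(4^{-j}q^2\pm2^{-j}q)/2$ times, and is zero elsewhere.

*Proof:* Orthogonality of characters gives

$$f^w(a)^2=q^2\sum_{z\in \mathrm{Rad}(f)}(-1)^{f(z)+tr_1^n(az)}\in\{0,\ q^2|\mathrm{Rad}(f)|\},$$

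as well as $\sum_a f^w(a)=q^2$ and $\sum_a f^w(a)^2=q^4$. Some value is a nonzero integer, so $|\mathrm{Rad}(f)|$ is a square. The last two identities give the difference and the sum of the two frequencies. ∎

Call $f$ *singular* if $\mathrm{Rad}(f)\ne\{0\}$. A *null vector* of $f$ is a nonzero $z\in\mathrm{Rad}(f)$ with $f(z)=0$. Every singular form has a null vector, because $f$ is additive on a radical with at least four elements.

The forms of interest are

$$f_{b,c}(x)=tr_1^n(bx^{2^k+1})+tr_1^m(cx\bar x),\qquad (b,c)\in\mathbf E\times\mathbf F.$$

For each $y\in\mathbf E^*$, the substitution $x\mapsto yx$ permutes the pairs $(b,c)$ according to

$$f_{b,c}(yx)=f_{by^{2^k+1},\,cy^{q+1}}(x). \tag{2}$$

The *norm forms* are the $f_{0,c}$ with $c\in\mathbf F^*$. Since $x\mapsto x\bar x$ maps $\mathbf E^*$ onto $\mathbf F^*$ with fibers of size $q+1$,

$$f_{0,c}^w(0)=1-(q+1)=-q. \tag{3}$$

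## III. FACTORIZATION OF THE SINGULAR FORMS

By (2), a null vector can be scaled to $1$. This section describes the forms obtained in that way. Put

$$L(x)=x+\sigma(x).$$

The kernel of $L$ is $F_2$, so its image is the whole hyperplane $H=\{y\in\mathbf E\mid tr_1^n(y)=0\}$.

*Lemma 2:* The element $1$ is a null vector of $f_{b,c}$ if and only if $b\in\mathbf F$ and $c=b+\sigma^{-1}(b)$. In this case

$$f_{b,c}(x)=f_{0,b}(L(x)). \tag{4}$$

*Proof:* One has

$$f_{b,c}(x+1)+f_{b,c}(x)+f_{b,c}(1)=tr_1^n\big((b+\sigma^{m-1}(b)+c)x\big).$$

Thus $1$ lies in the radical exactly when $c=b+\sigma^{m-1}(b)$. When this holds,

$$f_{b,c}(1)=\sum_{i=0}^{2m-1}\sigma^i(b)+\sum_{i=0}^{m-1}\sigma^i(b)+\sum_{i=m-1}^{2m-2}\sigma^i(b)=\sigma^{-1}(b+\bar b).$$

This vanishes exactly when $b\in\mathbf F$, and then $\sigma^{m-1}(b)=\sigma^{-1}(b)$. The first assertion follows.

For the second, expand

$$L(x)\overline{L(x)}=x\bar x+\sigma(x\bar x)+x^{2^k+1}+\bar x^{\,2^k+1}.$$

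Multiply by $b\in\mathbf F$ and apply $tr_1^m$. The first two terms give $tr_1^m((b+\sigma^{-1}(b))x\bar x)$, and the last two give $tr_1^n(bx^{2^k+1})$. ∎

*Lemma 3:* Let $b\in\mathbf F^*$ and $g(x)=f_{0,b}(L(x))$. Then $|\mathrm{Rad}(g)|=4$, and the following hold.

(1) If $tr_1^m(1/b)=1$, then $g$ has exactly one null vector and $g^w(0)=0$.

(2) If $tr_1^m(1/b)=0$, then $g$ has exactly three null vectors and $g^w(0)=-2q$.

*Proof:* The polar form of $g$ is $tr_1^n(b\,\overline{L(z)}\,L(x))$. The orthogonal complement of $H$ under the trace pairing is $F_2$. Hence $z\in\mathrm{Rad}(g)$ if and only if $L(z)\in\{0,1/b\}$. Since $1/b\in\mathbf F\subseteq H$, each of these two values has two preimages. On them $g$ equals $0$ and $tr_1^m(1/b)$, respectively. This gives the radical and the null vectors.

Completing the norm gives $f_{0,b}(y)+tr_1^n(y)=f_{0,b}(y+1/b)+tr_1^m(1/b)$. As $L$ is two-to-one onto $H$, it follows from (3) that

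$$g^w(0)=\sum_{y\in\mathbf E}\big(1+(-1)^{tr_1^n(y)}\big)(-1)^{f_{0,b}(y)}=-q-q(-1)^{tr_1^m(1/b)}.$$

∎

## IV. FOURIER TRANSFORM OF $f_{b,c}(x)$

*Proposition 4:* For $(b,c)\ne(0,0)$, the radical of $f_{b,c}$ has one or four elements. Over these pairs,

$$f_{b,c}^w(0)=\begin{cases}0,& Nq/2\ \text{times};\\ -2q,& N(q-2)/6\ \text{times};\\ q,& N(q+1)/3\ \text{times};\\ -q,& q-1\ \text{times}.\end{cases} \tag{5}$$

The first two rows comprise the singular forms.

*Proof:* Scaling the variable preserves $f^w(0)$, the size of the radical, and the number of null vectors. Hence, by (2) and Lemma 2, every singular $f_{b,c}$ with $(b,c)\ne(0,0)$ is a scaled copy of a form in Lemma 3, and its radical has four elements.

Count these forms together with a chosen null vector $z$. There are $N$ choices of $z$. For each, scaling $z$ to $1$ shows that $q/2$ forms are of type (1) in Lemma 3 and $q/2-1$ are of type (2). A form of type (1) is counted once, and a form of type (2) three times. This proves the first two rows.

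By Theorem 1, each nonsingular form has $f_{b,c}^w(0)=\pm q$. Let $n_\pm$ be the two frequencies. There are $N(2q-1)/3$ nonzero singular pairs, so

$$n_++n_-=q^3-1-N(2q-1)/3=(q-1)(q^2+2q+4)/3.$$

Also $\sum_{b,c}f_{b,c}^w(0)=q^3$, since summing over $c$ removes every $x\neq0$. The pair $(0,0)$ contributes $q^2$, and therefore

$$n_+-n_-=q^2-q+N(q-2)/3=(q-1)(q^2+2q-2)/3.$$

The last two rows follow. ∎

Let $V=\mathbf E\times\mathbf E\times\mathbf F$, and write $W(u)=f_{b,c}^w(a)$ for $u=(a,b,c)\in V$. Two subspaces of $V$ will be needed:

$$B=\{(0,b,0)\mid b\in\mathbf E\},\qquad C=\{(0,0,c)\mid c\in\mathbf F\}.$$

Distributions are written as formal sums, in which $[r]$ stands for one occurrence of the value $r$. For $X\subseteq V$, put $D(X)=\sum_{u\in X}[W(u)]$. Let $\lambda,\mu,\nu$ be the formal sums whose coefficients appear in Table I.

**TABLE I.** Coefficients of $[r]$ in $\lambda$, $\mu$ and $\nu$.

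| $r$ | $\lambda$ | $\mu$ | $\nu$ |
|---|---|---|---|
| $2q$ | $q(2q-1)(q+2)/24$ | $0$ | $0$ |
| $q$ | $q(q^2+2q+4)/6$ | $(q+1)/3$ | $2/3$ |
| $0$ | $(2q^3-q^2+4)/4$ | $q/2$ | $0$ |
| $-q$ | $(q^3+2q-6)/6$ | $0$ | $0$ |
| $-2q$ | $q(2q-1)(q-2)/24$ | $(q-2)/6$ | $1/3$ |

*Proposition 5:* One has

$$D(C)=[q^2]+(q-1)[-q], \tag{6}$$

$$D(B+C)=D(C)+N\mu, \tag{7}$$

$$D(V)=D(C)+N\lambda. \tag{8}$$

If $m$ is even, then also

$$D(B)=[q^2]+N\nu. \tag{9}$$

*Proof:* Equations (6) and (7) restate (3) and (5). For (8), apply Theorem 1 to the zero form and to the two classes counted in Proposition 4:

$$\begin{aligned}D(V)={}&[q^2]+N[0]\\&+\frac{N(2q-1)}3\left(\frac{q(q+2)}8[2q]+\frac{q(q-2)}8[-2q]+\frac{3q^2}4[0]\right)\\&+\frac{(q-1)(q^2+2q+4)}3\left(\frac{q(q+1)}2[q]+\frac{q(q-1)}2[-q]\right).\end{aligned}$$

The coefficient of $[-q]$ equals $q-1+N(q^3+2q-6)/6$. The other coefficients agree with (8) by inspection.

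Now let $m$ be even. Then $k$ is odd and $3\mid 2^k+1$, so $f_{b,0}$ is invariant under multiplication by cube roots of unity. Hence $f_{b,0}^w(0)\equiv1\pmod3$. Since $q\equiv1\pmod 3$, Proposition 4 leaves only the values $q$ and $-2q$ for $b\ne0$. By orthogonality $\sum_{b\ne0}f_{b,0}^w(0)=0$, so $q$ occurs twice as often as $-2q$. This is (9). ∎

## V. CORRELATION DISTRIBUTION OF THE FAMILIES

For $u=(a,b,c)\in V$, define a binary sequence by $s_u(t)=tr_1^n(a\alpha^t)+f_{b,c}(\alpha^t)$.

*Definition 6 ([3]):* Let $\Gamma=\{1\}$ and $\Delta=\mathbf F$ if $m$ is odd. Let $\Gamma=\{1,\alpha,\alpha^2\}$ and $\Delta=\{\beta^i\mid 0\le i<(q-1)/3\}$ if $m$ is even. Then $\mathcal F^k=\{s_u\mid u\in\Lambda\}$, where

$$\Lambda=(\{1\}\times\mathbf E\times\mathbf F)\ \cup\ (\{0\}\times\Gamma\times\Delta).$$

The *correlation distribution* of $\mathcal F^k$ counts the values of

$$R_{u,v}(\tau)=\sum_{t=0}^{N-1}(-1)^{s_u(t)+s_v(t+\tau)}$$

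over all ordered pairs $u,v\in\Lambda$ and all $0\le\tau<N$.

The group $\mathbf E^*$ acts additively on $V$ by $(a,b,c)^y=(ay,by^{2^k+1},cy^{q+1})$. By (2),

$$W(u^y)=W(u),\qquad R_{u,v}(\tau)+1=W(u+v^{\alpha^\tau}). \tag{10}$$

Put $Z=C$ if $m$ is odd, and $Z=B\cup C$ if $m$ is even.

*Lemma 7:* The map $(u,y)\mapsto u^y$ is a bijection from $\Lambda\times\mathbf E^*$ onto $V\setminus Z$.

*Proof:* The set $Z$ is invariant and disjoint from $\Lambda$. A triple with $a\ne0$ has the unique preimage given by $y=a$. It remains to consider $(0,b,c)\notin Z$. The number $\gcd(2^k+1,N)$ divides $\gcd(2^{2k}-1,2^{2m}-1)=3$, and it equals $3$ exactly when $k$ is odd.

If $m$ is odd, then $k$ is even and $b\ne0$. The equation $b=y^{2^k+1}$ determines $y$, and then $c=\eta y^{q+1}$ determines $\eta\in\Delta$.

If $m$ is even, then $k$ is odd and $bc\ne0$. The equation $b=\zeta y^{2^k+1}$ determines $\zeta\in\Gamma$, and determines $y$ up to a cube root of unity $\omega$. Replacing $y$ by $\omega y$ multiplies $y^{q+1}$ by $\omega^2$. Since $\Delta$ is a transversal of the cube roots of unity in $\mathbf F^*$, exactly one of the three choices puts $c/y^{q+1}$ in $\Delta$. ∎

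*Proposition 8:* The formal sum $\mathcal R=\sum_{u,v\in\Lambda}\sum_{\tau}[R_{u,v}(\tau)+1]$ satisfies

$$N\mathcal R=(q^5-2|Z|)\,D(V)+\sum_{u,v\in Z}[W(u+v)]. \tag{11}$$

*Proof:* By (10), $R_{u,v}(\tau)+1=W(u^y+v^{\alpha^\tau y})$ for each of the $N$ elements $y\in\mathbf E^*$. By Lemma 7, the pair $(u^y,v^{\alpha^\tau y})$ runs once through $(V\setminus Z)^2$ as $u,y,v,\tau$ vary. Hence

$$N\mathcal R=\sum_{u,v\in V\setminus Z}[W(u+v)].$$

Now apply inclusion–exclusion, using $|V|=q^5$ and $\sum_{v\in V}[W(u+v)]=D(V)$ for every $u$. ∎

The next two theorems are Theorems 23 and 25 of [3], written in terms of $q=2^{n/2}$.

*Theorem 9:* For odd $m$, the family $\mathcal F^k$ has the correlation distribution

$$\begin{cases}q^2-1,& q^3+q\ \text{times};\\ -1,& q(q^4-2)(2q^3-q^2+4)/4\ \text{times};\\ q-1,& q^2(q^4-2)(q^2+2q+4)/6\ \text{times};\\ -q-1,& (q^8+2q^6-6q^5+4q^4-6q^3+2q^2+6q)/6\ \text{times};\\ \pm2q-1,& q^2(q^4-2)(2q-1)(q\pm2)/24\ \text{times}.\end{cases}$$

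*Proof:* Here $Z=C$ is a subspace with $q$ elements, so the last sum in (11) is $qD(C)$. Substituting (8) and using $q^5-q=N(q^3+q)$ gives

$$\mathcal R=(q^5-2q)\lambda+(q^3+q)D(C). \tag{12}$$

The frequencies are read from (6) and Table I. ∎

*Theorem 10:* For even $m$, the family $\mathcal F^k$ has the correlation distribution

$$\begin{cases}q^2-1,& q^3+q-1\ \text{times};\\ -1,& (2q^8-q^7-2q^4+6q^3-10q^2-4q+8)/4\ \text{times};\\ q-1,& (q^8+2q^7+4q^6-2q^5-6q^4-10q^3+12q-4)/6\ \text{times};\\ -q-1,& (q^8+2q^6-8q^5+4q^4-8q^3+14q^2-2q)/6\ \text{times};\\ 2q-1,& (2q^8+3q^7-2q^6-4q^5-10q^4+2q^3+10q^2-4q)/24\ \text{times};\\ -2q-1,& (2q^8-5q^7+2q^6-4q^5+6q^4+10q^3-6q^2+12q-32)/24\ \text{times}.\end{cases}$$

*Proof:* Here $|Z|=q^2+q-1$, and the indicator function of $Z$ is $1_B+1_C-1_{\{0\}}$. Expanding in both variables, the last sum in (11) becomes

$$(q^2-2)D(B)+(q-2)D(C)+2D(B+C)+[q^2].$$

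Put $K=q^5-2|Z|=q^5-2q^2-2q+2$, and note that $K+q=N(q^3+q-2)$. Substituting (7)–(9) into (11) gives

$$\mathcal R=K\lambda+2\mu+(q^2-2)\nu+(q^3+q-2)D(C)+[q^2]. \tag{13}$$

The frequencies are again read from (6) and Table I. ∎

The remaining properties of $\mathcal F^k$ established in [3] follow directly. The *imbalance* $I(s)$ is the number of zeros minus the number of ones in a period of $s$.

*Corollary 11:* The family $\mathcal F^k$ consists of $q^3+q$ cyclically distinct sequences of least period $N$ for odd $m$, and of $q^3+q-1$ such sequences for even $m$. Its maximum nontrivial correlation magnitude is $2q+1$. The distribution of $I(s)+1$ over $\mathcal F^k$ is $\lambda$ for odd $m$ and $\lambda-\nu$ for even $m$.

*Proof:* In both theorems the value $N$ occurs exactly $|\Lambda|$ times, so it occurs only for $u=v$ and $\tau=0$. The value $-2q-1$ occurs because $q\ge4$. Finally, $I(s_u)+1=W(u)$, so by Lemma 7 the last distribution is $(D(V)-D(Z))/N$. Now use (8) and (9). ∎

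*Example 12:* (1) For $n=6$, Eq. (12) reads $\mathcal R=32752\lambda+520D(C)$. The values $63,-1,7,-9,15,-17$ therefore occur

$$520,\quad 7893232,\quad 3668224,\quad 2853064,\quad 1637600,\quad 982560$$

times, respectively.

(2) For $n=4$, Eq. (13) reads $\mathcal R=986\lambda+2\mu+14\nu+66D(C)+[16]$. The values $15,-1,3,-5,7,-9$ therefore occur

$$67,\quad 28598,\quad 18418,\quad 11044,\quad 6902,\quad 2306$$

times, respectively. Both lists match the computer counts reported in [3, Example 27].

## VI. CONCLUSIONS

The correlation distribution of the generalized large set of Kasami sequences has been derived from the factorization (4). It reduces every nonzero singular form to a norm form on a hyperplane, where the rank and the sign can be read off directly. Since the cyclic shifts of the family fill the complement of one or two subspaces, a single inclusion–exclusion then gives the distribution for both parities of $n/2$.
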